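\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{^{\intercal}}

\title[Sum-free subsets of symmetric convex bodies]{Archimedes' Theorem and the Largest Sum-Free Subset of a Symmetric Convex Body}
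\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the uniform distribution on every origin-symmetric convex body, in every dimension, is a mixture of linear images of the uniform distribution on the two-dimensional sphere. We deduce that the largest sum-free set of lattice points in a large dilate of the body has asymptotic density between $1/2$ and $101/165$. This gives a dimension-free bound towards a conjecture of Ghosal and Tsarev. We determine the density exactly for Euclidean balls of dimension at least $11$, and for the product of $[0,1]^m$, $m\ge 3$, with any symmetric convex body.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{History}

A set is \emph{sum-free} when it contains no solution of $x+y=z$. For a convex body $K\subset\R^d$, write $K_n\triangleq nK\cap\Z^d$ and
\[
c(K)\triangleq\limsup_{n\to\infty}\ \max\left\{\frac{|S|}{|K_n|}: S\subset K_n\text{ is sum-free}\right\}.
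\]
Let $\sigma(K)$ be the supremum of $|S|/|K|$ over measurable sum-free sets $S\subset K$. Every compact sum-free set has a sum-free neighborhood, so $\sigma(K)\le c(K)$.

Aydinian and Cameron asked for the value of $c([0,1]^d)$; see \cite{Cam05} and \cite[Problem~6]{Green}. The expected answer was the volume of the best diagonal slab,
\[
c_d^*\triangleq\max_{u}\,\bigl|\{x\in[0,1]^d: u\le x_1+\dots+x_d<2u\}\bigr|.
\]
Elsholtz and Rackham \cite{ER17} confirmed this for $d=2$. Lepsveridze and Sun \cite{LS} reduced the problem for $d\ge3$ to the construction of random vectors $X+Y=Z$ with prescribed uniform marginals, and they found these couplings for $d=3,4$. Keevash and Lim \cite{KL} then settled all dimensions. They also showed that slabs are not optimal in every convex set that avoids the origin.

The numbers $c_d^*$ tend to $1$. Ghosal and Tsarev \cite[Conjecture~1.2]{GT} conjectured that \emph{symmetric} bodies, those with $K=-K$, behave very differently: $\sigma(K)\le1/2$ in every dimension. They proved that $\sigma([-1,1]^d)=1/2$. For the Euclidean ball $B^d$ they obtained $\sigma(B^d)\le 1/2+e^{-\Omega(d)}$, and they left the conjecture open in that case too. For general $K$, the disjointness of $S$ and its dilate $2S$ gives $\sigma(K)\le 2^d/(2^d+1)$. To our knowledge, no bound below $1$ that is uniform in $d$ was available.

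The obstacle is again a coupling. A dimension-free bound forces the existence of uniform points $X,Y,Z$ of $K$ with $X+Y=Z$, for \emph{every} symmetric $K$ (Proposition~\ref{prop:necessary}). The couplings of \cite{LS,KL} use explicit simplices or the product structure of the cube, and a general body offers neither. The same difficulty arises in the theory of mixability. Wang \cite[Open Problem~5]{Wang} asked whether $k$ uniform points of a convex body in $\R^d$ can be coupled to have constant sum when $k\ge d+1$. For symmetric bodies we need $k=3$, however large $d$ is.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $d\ge1$ and every symmetric convex body $K\subset\R^d$,
\[
\frac12\le c(K)\le\frac{101}{165}=0.612\ldots.
\]
\end{theorem}

The proof also yields a continuous statement for weighted volumes.

\begin{corollary}\label{cor:cont}
If a probability measure $\mu$ on $\R^d$ has an even log-concave density, then $\mu(S)\le101/165$ for every measurable sum-free set $S\subset\R^d$.
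\end{corollary}

Both bounds come from the following structure theorem, which is the central result of the paper. A function is \emph{quasi-concave} if its superlevel sets are convex. Examples are log-concave functions and, in particular, indicator functions of convex bodies.

\begin{theorem}\label{thm:arch}
Let $\mu$ be a probability measure on $\R^d$ with an even quasi-concave density. There is a random $d\times3$ matrix $M$, whose law is invariant under right multiplication by $\Or(3)$, such that
\[
Mu\sim\mu\quad\text{for every unit vector }u\in\R^3.
\]
Equivalently, $\mu$ is a mixture of linear images of the uniform distribution on $\Sph^2$.
\end{theorem}

For the interval $[-1,1]$, this is Archimedes' theorem that a coordinate of a uniform point of $\Sph^2$ is uniform. For $d=1$ in general, it amounts to Khinchin's description of symmetric unimodal laws as mixtures of uniform laws. Theorem~\ref{thm:arch} says that the same sphere serves for all symmetric convex bodies in all dimensions. Every linear relation among unit vectors of $\R^3$ is therefore realized by uniform points of $K$. In particular, Wang's question has a positive answer for symmetric bodies for all $k\ge2$. We also determine which linear equations admit a dimension-free density bound (Theorem~\ref{thm:equations}).

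We do not prove the conjectured constant $1/2$ for all symmetric bodies. Theorem~\ref{thm:arch} reduces that conjecture to a single extremal problem on $\Sph^2$, which we leave open. For two families of bodies we do find the exact density.

\begin{theorem}\label{thm:exact}
The following hold.
\begin{enumerate}
\item If $d\ge11$, then $c(B^d)=1/2$. In particular, $\sigma(B^d)\le1/2$.
\item If $m\ge3$ and $K$ is any symmetric convex body, then $c([0,1]^m\times K)=c_m^*$.
\end{enumerate}
\end{theorem}

\subsection{Organization}

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:arch} and a limiting argument. Section~\ref{sec:mix} gives the consequences for mixability. We prove Theorem~\ref{thm:arch} in Section~\ref{sec:coupling}, which can be read on its own. Section~\ref{sec:ball} treats the ball. Section~\ref{sec:discr} supplies the limiting argument and treats products with the cube. Section~\ref{sec:towards} describes what remains open, and the numerical estimates are in Appendix~\ref{app:eigen}.

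\subsection{Notation}

A convex body is a compact convex set with nonempty interior. We write $|A|$ for the cardinality or the volume of $A$, and $\Un(A)$ for the uniform distribution on $A$. The unit sphere of $\R^N$ is $\Sph^{N-1}$. Means, variances and norms of functions on it refer to $\Un(\Sph^{N-1})$. We put $t_+\triangleq\max(t,0)$. When $n\to\infty$, implied constants may depend on the body.

\section{Reduction to the Sphere}\label{sec:reduction}

Here we prove Theorem~\ref{thm:main}, taking Theorem~\ref{thm:arch} and Proposition~\ref{prop:limit} below for granted.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Every convex body $K$ satisfies $c(K)\ge1/2$.
\end{proposition}

\begin{proof}
The points of $K_n$ with odd first coordinate form a sum-free set of size $|K_n|/2+O(n^{d-1})$.
\end{proof}

\subsection{The upper bound}

We first symmetrize, as in \cite[Section~3.2]{GT}.

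\begin{lemma}\label{lem:sym}
Let $S\subset\R^d$ be sum-free, and let $S'$ be either $S\cap\{x_1>0\}$ or $S\cap\{x_1<0\}$. Then $S'\cup(-S')$ is sum-free.
\end{lemma}

\begin{proof}
A solution in $S'\cup(-S')$ gives $\pm a\pm b\pm c=0$ with $a,b,c\in S'$. The first coordinates show that the three signs are not all equal. So one of $a,b,c$ is the sum of the other two, a contradiction.
\end{proof}

The local density of a symmetric sum-free set of lattice points is a function of the following kind.

\begin{definition}
Let $\Omega$ be $\R^d$ or $\Sph^{N-1}$. An even Borel function $f:\Omega\to[0,1]$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
f(z)\bigl(1-f(x)-f(y)\bigr)\ge0\quad\text{whenever }x,y,z\in\Omega\text{ and }x+y=z.
\end{equation}
Let $\kappa_N$ be the supremum of the means of admissible functions on $\Sph^{N-1}$.
\end{definition}

The constant $1/2$ is admissible, and so is the indicator of a symmetric sum-free Borel set. By evenness, \eqref{eq:adm} also holds when $x+y+z=0$.

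\begin{proposition}\label{prop:limit}
For each symmetric convex body $K\subset\R^d$, there is an admissible function on $\R^d$ whose mean over $K$ is $c(K)$.
\end{proposition}

\begin{definition}
A probability measure $\mu$ on $\R^d$ is \emph{$N$-spherical} if there is a random $d\times N$ matrix $M$ such that $Me_1\sim\mu$ and $MR$ has the same law as $M$ for every $R\in\Or(N)$.
\end{definition}

For such a matrix, $Mu\sim\mu$ for every unit vector $u$. Hence $M\xi\sim\mu$ when $\xi\sim\Un(\Sph^{N-1})$ is independent of $M$. Conversely, the law of $M_0\xi$ is $N$-spherical for any random matrix $M_0$ independent of $\xi$: take $M=M_0R$ with an independent Haar-distributed $R$. Deleting columns shows that an $N$-spherical measure is $N'$-spherical for all $N'\le N$. Theorem~\ref{thm:arch} states that even quasi-concave densities are $3$-spherical.

\begin{lemma}\label{lem:transfer}
If $\mu$ is $N$-spherical and $f$ is admissible on $\R^d$, then $\int f\,d\mu\le\kappa_N$.
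\end{lemma}

\begin{proof}
For each fixed matrix $M$, the function $u\mapsto f(Mu)$ is admissible on $\Sph^{N-1}$. Thus $\int f\,d\mu=\E_M\E_\xi f(M\xi)\le\kappa_N$.
\end{proof}

To estimate $\kappa_N$ we use spherical harmonics, following the proof of \cite[Proposition~1.3]{GT}. For $N\ge3$, let $G_{N,\ell}$ be the Gegenbauer polynomial of degree $\ell$ for $\Sph^{N-1}$, normalized by $G_{N,\ell}(1)=1$. Define
\[
\eta_N\triangleq\sup_{\ell\text{ even}}\bigl(-G_{N,\ell}(1/2)\bigr)_+.
\]
The next fact is verified in Appendix~\ref{app:eigen}.

\begin{fact}\label{fact:eta}
We have $\eta_3=37/128$ and $\eta_{13}<1/42$.
\end{fact}

For $a,b,c\in[0,1]$, put
\begin{equation}\label{eq:Delta}
\Delta(a,b,c)\triangleq a(1-b-c)+b(1-a-c)+c(1-a-b).
\end{equation}
Fix unit vectors $x,y,z\in\R^N$ with $x+y+z=0$, let $R\in\Or(N)$ be Haar-distributed, and set
\[
D(f)\triangleq\E\,\Delta\bigl(f(Rx),f(Ry),f(Rz)\bigr).
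\]
All such triples $(x,y,z)$ are congruent, so the choice does not matter. When $f$ is admissible, each of the three terms in \eqref{eq:Delta} is nonnegative on every such triple.

\begin{lemma}\label{lem:spectral}
If $f$ is admissible on $\Sph^{N-1}$ and has mean $\alpha$, then
\[
0\le D(f)\le3\alpha(1-2\alpha)+6\eta_N\Var f.
\]
\end{lemma}

\begin{proof}
Expand $f=\sum_\ell f_\ell$ in spherical harmonics. Only even degrees occur. The vectors $x,y,z$ have pairwise inner products $-1/2$, so the Funk--Hecke formula \cite[Chapter~2]{AH} gives
\[
\E f(Rx)f(Ry)=\sum_{\ell\text{ even}}G_{N,\ell}(1/2)\,\|f_\ell\|_2^2\ge\alpha^2-\eta_N\Var f.
\]
It remains to note that $D(f)=3\alpha-6\,\E f(Rx)f(Ry)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cont}]
Apply Lemma~\ref{lem:spectral} with $N=3$ and $\Var f\le\alpha(1-\alpha)$. If $\alpha>0$, we get $1-2\alpha+2\eta_3(1-\alpha)\ge0$. By Fact~\ref{fact:eta},
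\[
\kappa_3\le\frac{1+2\eta_3}{2+2\eta_3}=\frac{101}{165}.
\]
Theorem~\ref{thm:arch} shows that $\Un(K)$ is $3$-spherical. Proposition~\ref{prop:limit} and Lemma~\ref{lem:transfer} then give $c(K)\le\kappa_3$. The lower bound is Proposition~\ref{prop:lower}.

For the corollary, we may assume that $S$ is Borel. One of the two sets in Lemma~\ref{lem:sym} has measure at least $\mu(S)$. Its indicator is admissible, so $\mu(S)\le\kappa_3$ by Theorem~\ref{thm:arch} and Lemma~\ref{lem:transfer}.
\end{proof}

\section{Mixability and Linear Equations}\label{sec:mix}

Distributions $\mu_1,\dots,\mu_k$ are \emph{jointly mixable} if they have a coupling with constant sum \cite{WW}. Following \cite{LS}, we call $(\mu_1,\mu_2,\mu_3)$ \emph{compatible} if some coupling satisfies $X_1+X_2=X_3$.

On the line, any $k\ge2$ copies of a symmetric unimodal law are jointly mixable \cite{RU}. Uniform laws on intervals are jointly mixable exactly when no length exceeds the sum of the others \cite[Theorem~3.1]{WW}. Theorem~\ref{thm:arch} carries this criterion to all dimensions.

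\begin{theorem}\label{thm:equations}
Let $K\subset\R^d$ be a symmetric convex body. Let $k\ge2$ and $|\lambda_1|\ge\dots\ge|\lambda_k|>0$, put $\rho\triangleq(|\lambda_2|+\dots+|\lambda_k|)/|\lambda_1|$, and consider the equation
\begin{equation}\label{eq:linear}
\lambda_1x_1+\dots+\lambda_kx_k=0.
\end{equation}
\begin{enumerate}
\item If $\rho\ge1$, there are $X_1,\dots,X_k\sim\Un(K)$ that satisfy \eqref{eq:linear} almost surely. Every Borel subset of $K$ with no solution of \eqref{eq:linear} has volume at most $(1-1/k)|K|$.
\item If $\rho<1$, there is no such coupling, and $K$ has a subset of volume $(1-\rho^d)|K|$ with no solution of \eqref{eq:linear}.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rho\ge1$, the numbers $|\lambda_i|$ are the side lengths of a possibly degenerate closed polygon. So there are unit vectors $u_i\in\R^3$ with $\sum\lambda_iu_i=0$. Take $X_i=Mu_i$, with $M$ from Theorem~\ref{thm:arch}. A set with no solution must miss at least one $X_i$, and the union bound gives the volume estimate.

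If $\rho<1$, every solution in $K$ has $x_1\in\rho K$. Hence $X_1$ cannot be uniform, and $K\setminus\rho K$ contains no solution.
\end{proof}

Taking all $\lambda_i=1$ shows that any $k\ge2$ copies of $\Un(K)$ are jointly mixable. Taking $(\lambda_1,\lambda_2,\lambda_3)=(1,1,-1)$ shows that three copies are compatible.

Cartesian powers of symmetric bodies are symmetric. The next observation therefore shows that no dimension-free bound could hold without this compatibility.

\begin{proposition}\label{prop:necessary}
Let $K$ be a convex body containing the origin. If $(\Un(K),\Un(K),\Un(K))$ is not compatible, then $\sigma(K^k)\to1$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Consider the probability measures on $\{(x,y,z)\in K^3:x+y=z\}$. Their triples of marginals form a convex set that is compact under weak convergence. By the Hahn--Banach theorem, there are $\varepsilon>0$ and continuous functions $g_1,g_2,g_3$ with mean zero on $K$ such that $g_1(x)+g_2(y)+g_3(z)\ge3\varepsilon$ whenever $x+y=z$. The set
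\[
\Bigl\{(x_1,\dots,x_k)\in K^k:\ \sum_{j=1}^k g_i(x_j)<\varepsilon k\text{ for }i=1,2,3\Bigr\}
\]
is then sum-free. Its relative volume tends to $1$ by the law of large numbers.
\end{proof}

\section{The Rotation-Invariant Coupling}\label{sec:coupling}

We now prove Theorem~\ref{thm:arch}. For the cube $[-1,1]^d$, the rows of $M$ can be taken to be independent uniform points of $\Sph^2$. A linear change of variables then handles any centered parallelepiped. For a general symmetric polytope, we run this construction on every parallelepiped formed by $d$ pairs of opposite facets. We keep an outcome only when the ellipsoid $M(B^3)$ lies inside the polytope. An exact identity shows that the retained pieces add up to the uniform distribution.

The pattern of the argument comes from the dimensional reduction formula of Brydges and Imbrie \cite{BI} for branched polymers. Kenyon and Winkler \cite{KW} approached that formula through Archimedes' theorem and an invariance lemma in the plane. M\'esz\'aros and Postnikov \cite{MP} extended the lemma to hyperplane arrangements, and Helmuth \cite{Hel} derived general reduction formulas from it. Those works impose lower bounds on the moduli of linear forms. Lemma~\ref{lem:bases} is the counterpart for upper bounds. Our proof expands a determinant inside a Laplace transform, a device familiar from Royen's work \cite{Roy}. We believe that an inequality for a similar sum over bases, with the disc replaced by another planar domain, appears in the work \cite{OAI} on the Mahler conjecture. No result from these papers is assumed below.

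\subsection{A sum over bases}

Let $a_1,\dots,a_m\in\R^d$ be nonzero, pairwise nonparallel vectors that span $\R^d$. A \emph{basis} is a set $I\subset\{1,\dots,m\}$ such that $(a_j)_{j\in I}$ is a basis of $\R^d$. Let $A_I$ be the $d\times d$ matrix with rows $a_j\tr$, $j\in I$.

Given a basis $I$ and $s\in(0,\infty)^m$, sample independent uniform angles $(\theta_j)_{j\in I}$. Let $y_I\in\CC^d$ be the solution of
\[
a_j\tr y_I=\sqrt{s_j}\,e^{i\theta_j}\qquad(j\in I),
\]
and define
\[
p_I(s)\triangleq\PP\bigl(|a_j\tr y_I|^2\le s_j\text{ for all }j\notin I\bigr).
\]

\begin{lemma}\label{lem:bases}
For every $s\in(0,\infty)^m$ we have $\sum_Ip_I(s)=1$, where the sum is over all bases.
\end{lemma}

\begin{proof}
We first check that $p_I$ is continuous. Fix $j\notin I$. The vector $a_j$ is not parallel to a basis vector, so $a_j\tr y_I$ is a sum of at least two independent terms, each uniform on a circle of positive radius. Condition on all of these terms but one. Their sum $w$ is almost surely nonzero. For $w\ne0$ and $r>0$, the equation $|w+re^{i\theta}|^2=s_j$ has at most two solutions $\theta$. Hence $\PP(|a_j\tr y_I|^2=s_j)=0$, and continuity follows by dominated convergence.

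Now fix $t_1,\dots,t_m>0$, and let the $s_j$ be independent exponential variables with rates $t_j$, independent of the angles. Then $\sqrt{s_j}\,e^{i\theta_j}$ has density $(t_j/\pi)e^{-t_j|\zeta|^2}$ at $\zeta\in\CC$. The map $y\mapsto A_Iy$ on $\CC^d$ has real Jacobian $(\det A_I)^2$. So $y_I$ has density
\[
(\det A_I)^2\prod_{j\in I}\frac{t_j}{\pi}\,e^{-t_j|a_j\tr y|^2}.
\]
Given $y_I=y$, the events $\{s_j\ge|a_j\tr y|^2\}$ for $j\notin I$ are independent and have probabilities $e^{-t_j|a_j\tr y|^2}$. The matrix $Q\triangleq\sum_{j=1}^mt_ja_ja_j\tr$ is positive definite, and we obtain
\[
\E\,p_I(s)=(\det A_I)^2\Bigl(\prod_{j\in I}t_j\Bigr)\frac1{\pi^d}\int_{\CC^d}e^{-\bar y\tr Qy}\,dy=\frac{(\det A_I)^2\prod_{j\in I}t_j}{\det Q}.
\]
By the Cauchy--Binet formula, the numerators sum to $\det Q$. Therefore
\[
\int_{(0,\infty)^m}\Bigl(\sum_Ip_I(s)-1\Bigr)e^{-t\tr s}\,ds=0\quad\text{for all }t\in(0,\infty)^m.
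\]
The function in parentheses is bounded and continuous. By uniqueness of the Laplace transform, it is identically zero.
\end{proof}

\subsection{Construction for polytopes}

\begin{proposition}\label{prop:polytope}
If the symmetric convex body $K\subset\R^d$ is a polytope, then $\Un(K)$ is $3$-spherical.
\end{proposition}

\begin{proof}
Write $K=\{x:|a_j\tr x|\le1\text{ for }1\le j\le m\}$, with one vector $a_j$ for each pair of opposite facets. These vectors are nonzero, pairwise nonparallel, and span $\R^d$. For a basis $I$, let $P_I\triangleq A_I^{-1}[-1,1]^d$. This parallelepiped contains $K$.

Sample independent vectors $v_j\sim\Un(\Sph^2)$ for $j\in I$. Let $M_I$ be the $d\times3$ matrix determined by $M_I\tr a_j=v_j$ for $j\in I$. Call a matrix $M$ \emph{feasible} if $\|M\tr a_j\|_2\le1$ for all $1\le j\le m$. Define a finite positive measure on $d\times3$ matrices by
\[
\nu(F)\triangleq\sum_I|P_I|\cdot\PP\bigl(M_I\in F\text{ and }M_I\text{ is feasible}\bigr).
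\]
Right multiplication by an element of $\Or(3)$ preserves feasibility and the law of each $M_I$. Hence it preserves $\nu$.

It remains to find the distribution of the first column. Fix $I$. By Archimedes' theorem,
\[
v_j=\Bigl(h_j,\ \sqrt{1-h_j^2}\,\cos\theta_j,\ \sqrt{1-h_j^2}\,\sin\theta_j\Bigr),
\]
where the $h_j$ are uniform on $[-1,1]$, the $\theta_j$ are uniform angles, and all are independent. Put
\[
x\triangleq M_Ie_1,\qquad y\triangleq M_Ie_2+iM_Ie_3,\qquad s_j(x)\triangleq1-(a_j\tr x)^2\quad(1\le j\le m).
\]
Then $x$ is uniform on $P_I$ and independent of the angles. Moreover, $a_j\tr y=\sqrt{s_j(x)}\,e^{i\theta_j}$ for $j\in I$, and $M_I$ is feasible exactly when $|a_j\tr y|^2\le s_j(x)$ for all $j\notin I$.

Thus the conditional probability of feasibility given $x$ is $p_I(s(x))$ when $x$ is in the interior of $K$, and it is zero when $x\notin K$. The factor $|P_I|$ cancels the density of $x$. So the image of $\nu$ under $M\mapsto Me_1$ has a density, which vanishes outside $K$ and equals
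\[
\sum_Ip_I(s(x))=1
\]
in the interior of $K$, by Lemma~\ref{lem:bases}. It follows that $\nu/|K|$ is the law of a matrix with the required properties.
\end{proof}

\subsection{Construction for general measures}

\begin{proof}[Proof of Theorem~\ref{thm:arch}]
Finite mixtures of $3$-spherical measures are $3$-spherical. So are weak limits. Indeed, suppose that $\mu_k\to\mu$ and that $M_k$ is a matrix for $\mu_k$. Each column of $M_k$ has law $\mu_k$, so the sequence $(M_k)$ is tight. Any subsequential limit is $\Or(3)$-invariant, and its first column has law $\mu$.

A symmetric convex body can be approximated in volume by symmetric polytopes. By Proposition~\ref{prop:polytope}, its uniform distribution is therefore $3$-spherical. Finally, an even quasi-concave density $g$ is the $L^1$ limit of the functions
\[
2^{-k}\sum_{j=1}^{4^k}\mathbf 1_{\{g>j2^{-k}\}}.
\]
Each set in this sum is symmetric, convex, and of finite volume. Up to a null set, it is empty or a symmetric convex body. After normalization, these functions are thus densities of $3$-spherical measures that converge to $\mu$.
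\end{proof}

\section{The Euclidean Ball}\label{sec:ball}

To obtain exactly $1/2$ from Lemma~\ref{lem:spectral}, we must absorb the variance term. We do this by bounding it in terms of $D(f)$, using a M\"obius band made of seven equilateral triangles. Throughout this section, $\psi(t)\triangleq(2t-1)_+$.

\begin{lemma}\label{lem:triangle}
Let $a,b,c$ be the values of an admissible function at three vectors with sum zero. If $a>1/2$ and $b\ge c$, then $c\le1/2$ and
\[
\psi(a)\le\psi(b)+2\Delta(a,b,c).
\]
\end{lemma}

\begin{proof}
Since $a>0$, we have $b+c\le1$, so $c\le1/2$. If $c>0$, then also $b>0$, and admissibility gives $b,c\le1-a$. In that case $\Delta\ge a(1-b-c)\ge\psi(a)/2$. If $c=0$, then
\[
2\Delta=1-(2a-1)(2b-1)\ge1-\psi(b)\ge\psi(a)-\psi(b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mobius}
If $N\ge4$ and $f$ is admissible on $\Sph^{N-1}$, then $\E\,\psi(f)\le14D(f)$.
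\end{lemma}

\begin{proof}
Let $h=\sqrt{15}$, and consider the following points of $\R^4\subset\R^N$:
\begin{gather*}
q_1=\bigl(-\tfrac12,0,0,0\bigr),\qquad q_2=0,\qquad q_3=\bigl(\tfrac12,0,0,0\bigr),\\
q_4=\bigl(-\tfrac14,\tfrac h4,0,0\bigr),\qquad q_5=\bigl(\tfrac14,\tfrac h4,0,0\bigr),\\
q_6=\bigl(0,\tfrac h{10},\tfrac h5,0\bigr),\qquad q_7=\Bigl(0,\tfrac{2h}{15},\tfrac{7h}{120},\sqrt{\tfrac{131}{192}}\Bigr).
\end{gather*}
Here $q_4,q_5,q_7$ are unit vectors and $\|q_6\|_2^2=3/4$. The inner product of $q_6$ with each of $q_4,q_5,q_7$ is $3/8$, and that of $q_7$ with each of $q_4,q_5$ is $1/2$. It follows that the seven triangles
\[
136,\quad146,\quad356,\quad247,\quad257,\quad467,\quad567
\]
are equilateral with unit sides. Also $q_4-q_1=q_5-q_2$ and $q_4-q_2=q_5-q_3$. We accordingly identify the edge $14$ with $25$, and the edge $24$ with $35$. After this, the edge $13$ lies in one triangle and every other edge lies in exactly two.

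Fix $R\in\Or(N)$ and give the edge $jk$ the value $f(R(q_j-q_k))$. This is well defined because $f$ is even, and identified edges receive the same value. For a triangle $T$, let $\Delta_T\ge0$ be \eqref{eq:Delta} evaluated at its edge values. We claim that
\begin{equation}\label{eq:path}
\psi\bigl(f(R(q_3-q_1))\bigr)\le2\sum_T\Delta_T.
\end{equation}

Call an edge \emph{heavy} if its value exceeds $1/2$. We may assume that $13$ is heavy. Form a multigraph whose vertices are the seven triangles and one extra vertex. Join two triangles for each heavy edge they share, and join the extra vertex to $136$ through the edge $13$. By Lemma~\ref{lem:triangle}, all degrees are at most $2$. The extra vertex has degree $1$, so its component is a path. This path ends at a triangle with only one heavy edge. Apply Lemma~\ref{lem:triangle} to each triangle on the path, with $a$ the value of the edge through which it is entered. The inequalities telescope, and $\psi(b)=0$ in the last one. This proves \eqref{eq:path}.

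Now average \eqref{eq:path} over Haar-distributed $R$. Each $\Delta_T$ has mean $D(f)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:k13}
We have $\kappa_{13}=1/2$.
\end{proposition}

\begin{proof}
The constant function $1/2$ gives the lower bound. Suppose that an admissible $f$ on $\Sph^{12}$ has mean $\alpha>1/2$. Then $g=2f-1$ satisfies $|g|\le1$ and $\E g>0$, so $\E|g|\le2\,\E g_+$. By Lemma~\ref{lem:mobius},
\[
\Var f\le\tfrac14\E g^2\le\tfrac12\E g_+\le7D(f).
\]
Lemma~\ref{lem:spectral} and Fact~\ref{fact:eta} now give the contradiction
\[
D(f)\le3\alpha(1-2\alpha)+42\eta_{13}D(f)<D(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1)]
It is classical that the first $d$ coordinates of a uniform point of $\Sph^{d+1}$ are uniform on $B^d$. So $\Un(B^d)$ is $(d+2)$-spherical, and hence $13$-spherical when $d\ge11$. Proposition~\ref{prop:limit}, Lemma~\ref{lem:transfer} and Proposition~\ref{prop:k13} give $c(B^d)\le1/2$. Proposition~\ref{prop:lower} gives the reverse inequality.
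\end{proof}

\section{Discretization}\label{sec:discr}

\subsection{From lattice sets to admissible functions}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Choose sum-free sets $S_n\subset K_n$ with $|S_n|/|K_n|\to c(K)$ along a subsequence. Only $O(n^{d-1})$ points of $K_n$ have first coordinate zero. By Lemma~\ref{lem:sym}, we may therefore assume that $S_n=-S_n$.

Along a further subsequence, the measures $n^{-d}\sum_{v\in S_n}\delta_{v/n}$ converge weakly to a measure $\omega$. This measure is even, is dominated by Lebesgue measure on $K$, and has mass $c(K)|K|$. Write $B(x,r)$ for the ball of radius $r$ about $x$, and define
\[
f(x)\triangleq\liminf_{k\to\infty}\frac{\omega(B(x,1/k))}{|B(x,1/k)|}\qquad(x\in\R^d).
\]
Then $f$ is even and Borel, with values in $[0,1]$. By the Lebesgue differentiation theorem it is a density of $\omega$, so its mean over $K$ is $c(K)$.

Suppose that $x+y=z$ and $f(z)>0$. Then $z$ is in the support of $\omega$, so there are $z_n\in S_n$ with $z_n/n\to z$. Fix $r>0$. Since $S_n$ is sum-free, the sets
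\[
S_n\cap nB(x,r)\qquad\text{and}\qquad z_n-\bigl(S_n\cap nB(y,r)\bigr)
\]
are disjoint. Both consist of lattice points of $nB(x,r+o(1))$. Counting points and passing to the limit gives $\omega(B(x,r))+\omega(B(y,r))\le|B(x,r)|$. Taking $r=1/k\to0$ yields $f(x)+f(y)\le1$.
\end{proof}

\subsection{Products with the cube}

The upper bounds for the cube in \cite{LS,KL} are obtained by solving a linear program for the sizes of one-dimensional fibers. We use their result in that form.

\begin{proposition}[{\cite[Section~2]{LS} for $m=3,4$; \cite[Section~4]{KL} for all $m\ge3$}]\label{prop:LP}
Fix $m\ge3$. Suppose that $\lambda:\{0,\dots,n\}^{m-1}\to[0,n+1]$ satisfies
\[
\lambda(v)+\lambda(v')+\lambda(v+v')\le2(n+1)
\]
whenever all three terms are defined. Then $\sum_v\lambda(v)\le(c_m^*+o(1))\,n^m$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
The product of the best diagonal slab in $\{0,\dots,n\}^m$ with $K_n$ is sum-free. This gives the lower bound.

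For the upper bound, Theorem~\ref{thm:equations} provides $X,Y,Z\sim\Un(K)$ with $X+Y=Z$. We round them by the method of \cite[Section~6]{LS}. Let $r=\lfloor\sqrt n\rfloor$. Let $T,T'$ be uniform on $\{1,\dots,r\}^d$, independent of each other and of $(X,Y)$. Set
\[
X_n=\lfloor nX\rfloor+T,\qquad Y_n=\lfloor nY\rfloor+T',\qquad Z_n=X_n+Y_n.
\]
We claim that each of these has law within total variation distance $O(n^{-1/2})$ of $\Un(K_n)$. The law of $\lfloor nX\rfloor$ is within $O(1/n)$ of $\Un(K_n)$, and a translation of length $O(r)$ moves $\Un(K_n)$ by $O(r/n)$. This handles $X_n$, $Y_n$ and $\lfloor nZ\rfloor+T+T'$. The last vector differs from $Z_n$ by an element of $\{0,1\}^d$ that is independent of $T$. Shifting $T$ by such an element changes its law by $O(1/r)$, which proves the claim.

Let $S\subset\{0,\dots,n\}^m\times K_n$ be sum-free. For $v\in\{0,\dots,n\}^{m-1}$ and $w\in\Z^d$, let $S(v,w)\triangleq\{t:(v,t,w)\in S\}$. As in \cite[Lemma~2.3]{LS},
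\[
|S(v,w)|+|S(v',w')|+|S(v+v',w+w')|\le2(n+1).
\]
Indeed, this is clear if the third set is empty. If its largest element is $t$, it has at most $t+1$ elements. Pairing $j$ with $t-j$ shows that the first two sizes sum to at most $2(n+1)-(t+1)$.

Put $(w,w')=(X_n,Y_n)$ and take expectations. The function $\lambda(v)\triangleq|K_n|^{-1}\sum_w|S(v,w)|$ then satisfies the hypothesis of Proposition~\ref{prop:LP} after multiplication by a factor $1-O(n^{-1/2})$. Hence
\[
|S|=|K_n|\sum_v\lambda(v)\le(c_m^*+o(1))\,n^m|K_n|.\qedhere
\]
\end{proof}

\section{Towards the Constant \texorpdfstring{$1/2$}{1/2}}\label{sec:towards}

We have shown that $1/2\le c(K)\le\kappa_3$ for every symmetric convex body $K$. The conjecture of Ghosal and Tsarev, together with its lattice form $c(K)=1/2$, would thus follow in all dimensions from one statement about $\Sph^2$.

\begin{conjecture}
Every admissible function on $\Sph^2$ has mean at most $1/2$.
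\end{conjecture}

Two quite different functions have mean exactly $1/2$: the constant $1/2$, and the indicator of the double cap $\{u:|u_1|>1/2\}$. A proof must be sharp for both. The argument of Section~\ref{sec:ball} does not apply, since its configuration is four-dimensional and $\eta_3$ is too large.

Nor can $\Sph^2$ be replaced by a larger sphere in Theorem~\ref{thm:arch}. A coordinate $X$ of a uniform point of $\Sph^3$ has $\E X^4=2(\E X^2)^2$. By Jensen's inequality, every $4$-spherical law on $\R$ therefore has $\E X^4\ge2(\E X^2)^2$. For $\Un([-1,1])$ this ratio is $9/5$.

\appendix

\section{Eigenvalue Estimates}\label{app:eigen}

\begin{proof}[Proof of Fact~\ref{fact:eta}]
For $N=3$, the polynomial $G_{3,\ell}$ is the Legendre polynomial $P_\ell$. Its values at $1/2$ for $\ell=0,2,4,6,8$ are
\[
1,\qquad-\frac18,\qquad-\frac{37}{128},\qquad\frac{331}{1024},\qquad-\frac{2413}{32768}.
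\]
Bernstein's inequality \cite[Theorem~7.3.3]{Sze} states that $P_\ell(\cos\theta)^2<2/(\pi\ell\sin\theta)$ for $\ell\ge1$ and $0<\theta<\pi$. For $\ell\ge9$, it gives
\[
P_\ell(1/2)^2<\frac{4}{9\sqrt3\,\pi}<0.082<\Bigl(\frac{37}{128}\Bigr)^2.
\]
Hence $\eta_3=37/128$.

For $N=13$, we use Laplace's integral representation \cite[Chapter~2]{AH},
\[
G_{13,\ell}(1/2)=2^{-\ell}\,\E\bigl(1+i\sqrt3\,w\bigr)^\ell,
\]
where $w$ is a coordinate of a uniform point of $\Sph^{11}$. The moments of $w$ of orders $2,4,6,8$ are $1/12$, $1/56$, $5/896$ and $5/2304$. They give
\[
G_{13,2}(1/2)=\frac3{16},\qquad G_{13,4}(1/2)=-\frac{19}{896},\qquad G_{13,6}(1/2)=-\frac{439}{57344}.
\]
For $\ell\ge8$, the inequality $(1+3w^2)/4\le1$ yields
\[
|G_{13,\ell}(1/2)|\le\E\Bigl(\frac{1+3w^2}{4}\Bigr)^4=\frac1{256}\Bigl(2+\frac{27}{28}+\frac{135}{224}+\frac{45}{256}\Bigr)<\frac1{64}.
\]
Hence $\eta_{13}=19/896<1/42$.
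\end{proof}

\end{document}
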